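\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Oct}{{\rm Oct}}

\title{Hamilton Sphere Decompositions: Walecki's Theorem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walecki proved that a complete graph of odd order decomposes into Hamilton cycles. The topological analogue of a Hamilton cycle in an $r$-uniform hypergraph is a triangulated $(r-1)$-sphere through all the vertices. For every $r\ge 3$ and all sufficiently large $n$, we determine exactly when the complete hypergraph $K_n^r$ decomposes into such spheres. The condition is that $n\equiv 0,4\pmod{12}$ if $r=3$, and that $n-r$ is odd if $r\ge 4$. The proof pairs up the vertices and reduces the problem to Hamilton decompositions of dense graphs.
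\end{abstract}

\section{Introduction}

\subsection{Designs and Hamilton Decompositions}

Decomposition theory grew from two nineteenth century theorems: Kirkman's on decomposing $K_n$ into triangles, and Walecki's (see~\cite{L}) on decomposing $K_n$ into Hamilton cycles. These are the smallest and the largest triangulations of a circle that $K_n$ contains.

In the complete $r$-uniform hypergraph $K_n^r$, the smallest triangulated $(r-1)$-sphere is the clique $K_{r+1}^r$. So the higher-dimensional form of Kirkman's theorem is a case of the Existence Conjecture for designs. That conjecture was proved by Keevash~\cite{K}, again by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}, and again by Delcourt and Postle~\cite{DP}, whose paper is our starting point. Here we prove the corresponding form of Walecki's theorem.

\begin{definition}[Hamilton Sphere]
An $r$-graph is a \emph{sphere} if its edges are the facets of a piecewise linear triangulation of $S^{r-1}$. A sphere in $K_n^r$ is a \emph{Hamilton sphere} if it has $n$ vertices.
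\end{definition}

An $(r-1)$-set lies in zero or two facets of a sphere, so $K_n^r$ can be decomposed into spheres only if $n-r$ is odd. When $r=3$, Euler's formula also shows that a Hamilton sphere has $2n-4$ facets, and $2n-4$ divides $\binom n3$ exactly when $12\mid n(n-1)$. Our main result is that there is no other obstruction.

\begin{thm}[Hamilton Sphere Decomposition Theorem]\label{thm:main}
For every integer $r\ge 3$, there exists $n_0$ such that the following holds for all $n\ge n_0$. The hypergraph $K_n^r$ has a decomposition into Hamilton spheres if and only if
\begin{enumerate}
\item[(1)] $r=3$ and $n\equiv 0$ or $4\pmod{12}$, or
\item[(2)] $r\ge4$ and $n-r$ is odd.
\end{enumerate}
\end{thm}

Spheres in hypergraphs were studied by Brown, Erd\H{o}s, and S\'os~\cite{BES}. The problem of finding one Hamilton sphere has been treated under degree conditions by Georgakopoulos, Haslegrave, Montgomery, and Narayanan~\cite{GHMN} and by Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia~\cite{ILMPS}, and in random complexes by Luria and Tessler~\cite{LT}. Decompositions into a fixed sphere follow from the theorem on $F$-designs in~\cite{GKLO}, and Hammack and Kainen~\cite{HK} studied sphere decompositions of skeleta of cubes. For Hamilton decompositions of hypergraphs into other kinds of cycles, see~\cite{KOB,HHD}. We know of no earlier theorem decomposing $K_n^r$ into spanning spheres for $r\ge3$.

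We should be plain about the scope of the result. Theorem~\ref{thm:main} is a companion to the Existence Conjecture and does not strengthen it. It also falls short of the central existence problem for topological designs, on neighborly manifolds, which we recall in Section~\ref{s:conclusion}.

\subsection{Wedges vs Absorbers}

Our spheres grow with $n$, so the absorbers of~\cite{GKLO,DP} do not apply to them directly. Instead we group the vertices into pairs. Joining a cycle with $r-2$ of these pairs gives a sphere; for $r=3$ this is the double pyramid used in~\cite{BES}. The part of the sphere lying over one edge of the cycle will be called a \emph{wedge}. A partition of a hypergraph into wedges is recorded by a family of graphs, and the theorem of K\"uhn and Osthus~\cite{KO1,KO2} on Hamilton decompositions can then take the place of an absorber.

Two difficulties remain. Some $r$-sets lie in no wedge, and the graphs must be made exactly regular. For the first we use bounded gadgets that work through the $r$-sets one level at a time. These are modelled on the Cover Down Lemma of~\cite{GKLO} and on the Refine Down Lemma and fake edges of~\cite{DP}, and we place them with an embedding lemma from~\cite{DP}. For the second we use a kind of sphere that transfers degree from one graph to another.

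\subsection{Outline of Paper}

In Section~\ref{s:overview}, we reduce Theorem~\ref{thm:main} to a Starter Lemma and a Completion Lemma, and state the known results we need. We build the gadgets in Section~\ref{s:cells}. The two lemmas are proved in Sections~\ref{s:starter} and~\ref{s:completion}. Section~\ref{s:conclusion} lists open problems.

\subsection{Notation and Standard Definitions}

We identify an $r$-graph with its set of edges. We call these \emph{facets} and keep the word ``edge'' for graphs. An $r$-graph is \emph{even} if every $(r-1)$-set lies in an even number of its facets. We write $\deg_G(x)$ for the number of facets of $G$ containing $x$. For a set $X$, let $\partial X$ be the family of its subsets of size $|X|-1$. The \emph{join} of hypergraphs on disjoint vertex sets is $G*H:=\{e\cup f:e\in G,\ f\in H\}$; in a join, a single set $F$ stands for $\{F\}$.

We use the following facts freely (see~\cite{RS}). A join of spheres is a sphere, where $\{\emptyset\}$ counts as a sphere. Deleting a facet from a sphere leaves a ball. Two balls that meet exactly in their common boundary form a sphere. A stellar subdivision of a sphere is a sphere.

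In a graph, $e(A,B)$ counts the pairs $(a,b)\in A\times B$ that are adjacent. Asymptotic notation refers to $n\to\infty$, with constants depending only on $r$.

\section{Proof Overview}\label{s:overview}

From now on, $r\ge3$ is fixed and $n$ is large and satisfies (1) or (2) of Theorem~\ref{thm:main}. Let $k:=r-2$ and $m:=\lfloor n/2\rfloor$. The vertex set $V$ consists of \emph{twins} $i^+,i^-$ for each $i\in[m]$, together with one vertex $\infty$ if $n$ is odd, that is, if $r$ is even. Statements about $\infty$ are to be ignored when $n$ is even.

\subsection{Cells and Wedges}

The \emph{support} of a set of vertices is the set of indices $i$ for which it contains $i^+$ or $i^-$. Its \emph{level} is the size of its support. A set is \emph{transversal} if it contains neither $\infty$ nor two twins. For $Q\subseteq[m]$, let $\Oct(Q)$ be the family of transversal sets with support $Q$. This is the boundary of a cross-polytope, and so it is a sphere.

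The \emph{cell} $C(Q)$ consists of all $r$-sets with support $Q$. A cell of level $r$ is called a \emph{cube}. Every cell is even. Indeed, an $(r-1)$-set with support $Q$ lies in $2|Q|+(n-2m)-(r-1)$ of its facets, which is an even number, and any other $(r-1)$-set lies in zero or two.

The \emph{rigid part} of a set $e$ consists of the pairs of twins contained in $e$, together with $\infty$ if $\infty\in e$. The $r$-sets with a given support and a given rigid part $F$ form an \emph{orbit}. Every orbit has the form $F*\Oct(Q')$.

\begin{definition}[Wedge]
A \emph{core} is a $k$-subset of $[m]$. It \emph{avoids} a vertex $x$ if $x$ lies in none of its pairs. If a core $I$ avoids two distinct vertices $x$ and $y$, then the \emph{wedge} $(I;xy)$ is the $r$-graph $\{x,y\}*\Oct(I)$.

Given a partition of an $r$-graph $G$ into wedges, let $G_I$ be the graph, on the $n-2k$ vertices avoided by $I$, in which $xy$ is an edge when $(I;xy)$ is a part. Let $d_I(x)$ be the degree of $x$ in $G_I$. The \emph{load} of $x$ is $t(x):=\sum_I d_I(x)$, summed over the cores avoiding $x$.
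\end{definition}

\begin{proposition}[Spheres from Wedges]\label{prop:spheres}
The following hold.
\begin{enumerate}
\item[(1)] If $C$ is a cycle through all the vertices avoided by a core $I$, then $\Oct(I)*C$ is a Hamilton sphere.
\item[(2)] Let $I=K\cup\{i\}$ and $J=K\cup\{j\}$ be distinct cores. Let $P$ be a path from $j^+$ to $j^-$ and $P'$ a path from $i^+$ to $i^-$, whose interiors are nonempty and partition the vertices avoided by both cores. Then $(\Oct(I)*P)\cup(\Oct(J)*P')$ is a Hamilton sphere.
\item[(3)] Let $S$ be a sphere containing a wedge $(I;xy)$, and let $P$ be a path from $x$ to $y$ with interior $V\setminus V(S)$. Then replacing $(I;xy)$ by $\Oct(I)*P$ turns $S$ into a Hamilton sphere.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) we have a join of spheres. In (2), the discs $\Oct(\{i\})*P$ and $\Oct(\{j\})*P'$ meet exactly in their common boundary cycle $i^+j^+i^-j^-$, and we join their union with $\Oct(K)$. In (3), the link of $\{x,y\}$ in $S$ is a sphere containing the sphere $\Oct(I)$ of the same dimension, so it equals $\Oct(I)$. The replacement is therefore a sequence of stellar subdivisions.
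\end{proof}

\begin{proposition}[Parity]\label{prop:parity}
For any wedge partition of an even $r$-graph $G$, the following hold.
\begin{enumerate}
\item[(1)] If $T\in\binom{[m]}{k+1}$, then $d_{T-l}(l^+)\equiv d_{T-l}(l^-)\pmod 2$ for each $l\in T$, and these degrees are odd for an even number of $l\in T$.
\item[(2)] Every $d_I(\infty)$ is even.
\item[(3)] We have $2^k(t(l^+)-t(l^-))=\deg_G(l^+)-\deg_G(l^-)$ for all $l$. Also $2^kt(\infty)=\deg_G(\infty)$ and $2^k\sum_xt(x)=2|G|$.
\end{enumerate}
\end{proposition}
\begin{proof}
An $(r-1)$-set lies in an odd number of facets of $(I;xy)$ exactly when it consists of a member of $\Oct(I)$ and one of $x,y$. As $G$ is even, (2) follows, and $\sum_{l\in T}d_{T-l}(l^{\epsilon_l})$ is even for every choice of signs $\epsilon_l$. This gives (1). For (3), note that $(I;xy)$ has $2^k$ facets, that all of them contain $x$ and $y$, and that $l^+$ and $l^-$ lie in equally many of them when $l\in I$.
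\end{proof}

\subsection{Starters}

Cells of level at most $k$ contain no wedges. We cover them in advance by small spheres, which will later be extended using Proposition~\ref{prop:spheres}(3). The next definition records what we need from these spheres.

\begin{definition}[Starter]
A \emph{starter} is a family $\mathcal S$ of facet-disjoint spheres in $K_n^r$, each containing a \emph{marked} wedge, such that all of the following hold.
\begin{enumerate}
\item[(S1)] Each sphere has $O(\sqrt m)$ vertices, each core is the core of $O(\sqrt m)$ marked wedges, and each vertex other than $\infty$ lies in $O(m^k)$ spheres.
\item[(S2)] Every cell of level at most $k$ is covered by $\mathcal S$. Every orbit of level $k+1$ is either covered or untouched. The uncovered part of every cube is a disjoint union of wedges.
\item[(S3)] Each $(k+1)$-subset of $[m]$ lies in the supports of $O(1)$ cubes touched by $\mathcal S$.
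\item[(S4)] If $n$ is odd, then each core lies in $2m/r+O(m^{0.6})$ sets $T\in\binom{[m]}{k+1}$ for which the orbit $\{\infty\}*\Oct(T)$ is untouched.
\end{enumerate}
\end{definition}

An orbit of level $k+1$ is either a wedge $(I;j^+j^-)$ or has the form $\{\infty\}*\Oct(T)$. In the second case it is the union of the two wedges $(T-l;\infty l^\pm)$, for any $l\in T$. Hence the even $r$-graph $G:=K_n^r\setminus\bigcup\mathcal S$ has a wedge partition. For any such partition, let
$$t^*(x):=t(x)-2\,|\{S\in\mathcal S:x\notin V(S)\}|\qquad\text{and}\qquad W:=\frac12\sum_{x\in V}t^*(x).$$
These will be the loads and the number of wedges left after the members of $\mathcal S$ have been extended.

\begin{definition}[Balanced]
A starter is \emph{balanced} if $t^*(l^+)=t^*(l^-)$ for every $l\in[m]$, and there is an integer $B$ such that $W=B(n-2k)$ and $t^*(\infty)=2B$.
\end{definition}

By Proposition~\ref{prop:parity}(3), this does not depend on the wedge partition.

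\begin{lem}[Starter Lemma]\label{lem:starter}
There exists a balanced starter.
\end{lem}

\begin{lem}[Completion Lemma]\label{lem:completion}
If there exists a balanced starter, then $K_n^r$ has a decomposition into Hamilton spheres.
\end{lem}

We have already seen that the conditions in Theorem~\ref{thm:main} are necessary, so the theorem follows from these two lemmas.

\subsection{Required Ingredients}

We use the following case of the Partial Clique Embedding Lemma of~\cite{DP}. For an $(s+1)$-graph, $\delta$ and $\Delta$ denote the minimum and maximum number of facets containing an $s$-set.

\begin{lem}[Delcourt and Postle~\cite{DP}]\label{lem:DP}
For all $s,u\ge1$, there exist $C,\varepsilon>0$ such that the following holds for large $m$. Let $H$ be an $(s+1)$-graph on $[m]$ with $\delta(H)\ge(1-\varepsilon)m$. Let $Y$ be a multiset of $(s+1)$-subsets of $[m]$, none in $H$, with $\Delta(Y)\le\varepsilon m$. Then there are $u$-sets $U_e\subseteq[m]\setminus e$, for $e\in Y$, such that the families $\binom{e\cup U_e}{s+1}\setminus\{e\}$ are disjoint subgraphs of $H$ whose union has maximum degree at most $C\Delta(Y)$.
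\end{lem}

A graph on $N$ vertices is a \emph{robust $(\nu,\tau)$-expander} if, for each set $A$ with $\tau N\le|A|\le(1-\tau)N$, at least $|A|+\nu N$ vertices have at least $\nu N$ neighbors in $A$.

\begin{thm}[K\"uhn and Osthus~\cite{KO1,KO2}]\label{thm:KO}
For every $\alpha>0$ there exists $\tau>0$ such that the following holds for every $\nu>0$ and all sufficiently large $N$. If a robust $(\nu,\tau)$-expander on $N$ vertices is regular of even degree at least $\alpha N$, then it has a decomposition into Hamilton cycles.
\end{thm}

\begin{thm}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
If the connectivity of a graph exceeds its independence number, then any two of its vertices are the ends of a Hamilton path.
\end{thm}

Our last tool is immediate from the integral max-flow min-cut theorem.

\begin{proposition}\label{prop:flow}
Let $R$ be a graph in which at least $\eta|A|$ edges leave each set $A$ of at most half the vertices. Let $\gamma$ be an integer function on $V(R)$ with sum zero and $|\gamma|\le M$. Then there is an antisymmetric integer function $\phi$ on the ordered edges of $R$ such that $|\phi|\le\lceil M/\eta\rceil$ and $\sum_w\phi(v,w)=\gamma(v)$ for all $v$.
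\end{proposition}

\section{Covering a Cell}\label{s:cells}

In this section we have an unlimited supply of pairs of twins. A \emph{new} vertex is taken from a pair that has not been used before.

To \emph{stack} a facet $f$ of a sphere, take the boundary of a cross-polytope that has $f$ as a facet and whose other $|f|$ vertices are new. Let $D(f)$ be the ball obtained from it by deleting $f$, and replace $f$ by $D(f)$. Stacking preserves being a sphere. It also preserves having a \emph{proper coloring}, meaning one in which every facet has exactly one vertex of each color. We need a variant of $D(f)$ that contains a wedge.

\begin{proposition}\label{prop:ball}
For every $r$-set $f$ there is a properly colored ball $D^*(f)$ with boundary $\partial f$, whose other vertices lie in previously unused pairs, and which contains a wedge $w$ disjoint from $f$. Each of its facets consists of a proper subset of $f$ and a transversal set of these other vertices. If $f$ is transversal, then twins in $D^*(f)$ have the same color, and the facets outside $w$ have distinct supports.
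\end{proposition}
\begin{proof}
In $D(f)$, stack the facet $f'$ opposite to $f$. Let $x,y$ be two of the vertices created by this stacking. Their link is the boundary of a cross-polytope with $k$ antipodal pairs, none of which meets $f$. Relabel its vertices so that these pairs are pairs of twins. The facets containing $x$ and $y$ now form a wedge $w$. Antipodal vertices have the same color, so no facet contains one of these pairs.

Finally, stack every facet outside $w$. Suppose $f$ is transversal. Then the $2r$ vertices involved in any one of these last stackings lie in distinct pairs. Moreover, each facet that it creates has a vertex whose pair is used only by that stacking. So the supports are distinct.
\end{proof}

\begin{lem}[Transversal Covering Lemma]\label{lem:transversal}
Let $j\ge1$ and let $L$ be an even $j$-graph whose facets are transversal.
\begin{enumerate}
\item[(1)] There is a union $A$ of $j$-graphs $\Oct(Q)$, each involving a new pair, such that $L\cup A$ decomposes into spheres.
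\item[(2)] If $j=r$, there is an $r$-graph $A$ such that $L\cup A$ decomposes into spheres that each contain a wedge. Here $A$ is a union of cubes and wedges with distinct supports, each involving a new pair.
\end{enumerate}
\end{lem}
\begin{proof}
Take a new vertex $g$. For $e\in L$, form a sphere $S_e$ from $\partial(e\cup\{g\})$ by replacing, for each $R\in\partial e$, the facet $R\cup\{g\}$ by its own copy $D_{e,R}$ of $D(R\cup\{g\})$.

Since $L$ is even, for each $R$ we can pair up the facets of $L$ containing $R$. If $e$ is paired with $e'$, then $Z:=D_{e,R}\cup D_{e',R}$ is a properly colored sphere. For each of the $2^j$ sets of colors, take the \emph{image} of $Z$ in which every vertex with one of these colors is replaced by its twin. The facets of $Z$ are transversal and have distinct supports. Hence the images of $Z$ partition the union of the families $\Oct(Q)$ over these supports $Q$. Different spheres $Z$ give different supports, because every facet of $D_{e,R}$ has a vertex whose pair is used by no other of these balls.

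The spheres $S_e$ partition the union of $L$ and all the spheres $Z$. Together with the $2^j-1$ other images of each $Z$, they give (1).

For (2), do the same with $D^*$ in place of $D$. Each sphere in the resulting family contains copies or images of the wedge $w$. Apart from these wedges, the spheres partition the union of $L$ and some cubes. Now in each sphere, replace each such wedge $(I;xy)$ by $(I;xz)\cup(I;zy)$, using a new vertex $z$ every time. This is a stellar subdivision, and each of the wedges it creates lies in a cube that is used nowhere else.
\end{proof}

\begin{lem}[Cell Covering Lemma]\label{lem:cell}
Let $s\le r$ and let $L$ be an even $r$-graph whose facets have level at least $s$. Then there is an $r$-graph $A$ such that all of the following hold.
\begin{enumerate}
\item[(1)] $L\cup A$ decomposes into spheres that each contain a wedge.
\item[(2)] Every facet of $A$ meets a new pair and has level at least $s$.
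\item[(3)] Every cell meeting $A$ is contained in $A$, or is a cube meeting $A$ in exactly one wedge.
\item[(4)] If $s<r$ and $L$ is a cell of level $s$, then every facet of $A$ has level greater than $s$.
\end{enumerate}
\end{lem}
\begin{proof}
We use downward induction on $s$. The case $s=r$ is Lemma~\ref{lem:transversal}(2), so let $s<r$.

For each set $F$ that is the rigid part of a facet of $L$ of level $s$, let
$$L_F:=\{e\setminus F: e\in L\text{ has rigid part }F\}.$$
Note that $F\ne\emptyset$ and that the members of $L_F$ are transversal sets of size $j:=r-|F|$. If $j=0$, then $L_F=\{\emptyset\}$ is a sphere, and we put $A_F:=\emptyset$. If $j\ge1$, then $L_F$ is even. To see this, let $R$ be a $(j-1)$-subset of one of its members. The set $F\cup R$ has level $s-1$, so every facet of $L$ containing it meets one further pair and therefore has rigid part $F$. In this case let $A_F$ be given by Lemma~\ref{lem:transversal}(1).

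Let $A_1$ be the union of the cells that meet some $F*A_F$. Each $F*A_F$ is a union of orbits, and hence so is the rest of $A_1$. It follows that the facets of level $s$ in $L\cup A_1$ can be partitioned into families $F*S$, where $S$ is a sphere and $F$ is the nonempty rigid part of every member. If $L$ is a cell, then its orbits already form such a partition, and we take $A_1:=\emptyset$ instead.

For each part $F*S$, take a new vertex $g$ and form the sphere $\partial(F\cup\{g\})*S$. It consists of $F*S$ and facets of level $s+1$ containing $g$. Replace one of the latter, say $f$, by $D^*(f)$. The resulting spheres are facet-disjoint and each contains a wedge. Their facets outside the parts $F*S$ have level greater than $s$ and meet new pairs. Let $A_2$ be the union of the cells containing these facets.

Cells are even, and $L$, $A_1$, $A_2$ are disjoint. So deleting our spheres from $L\cup A_1\cup A_2$ leaves an even $r$-graph whose facets have level at least $s+1$. Apply the inductive hypothesis to it, with pairs not used so far, to obtain $A_3$. Then $A:=A_1\cup A_2\cup A_3$ satisfies (1)--(4).
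\end{proof}

\section{Proof of the Starter Lemma}\label{s:starter}

\subsection{Blocks and Strips}

Each bounded gadget will be placed on its own set of indices, which we call a \emph{block}.

\begin{proposition}\label{prop:blocks}
Fix $s,u\ge1$. Suppose we are given blocks of size $O(1)$, with every $s$-subset of $[m]$ in $O(1)$ of them, and a list of $s$-sets $Q$, each occurring $O(1)$ times. Then each listed $Q$ can be extended to a block of size $s+u$, so that each added block shares at most $s$ indices with any other block and every $s$-set still lies in $O(1)$ blocks.
\end{proposition}
\begin{proof}
Extend each $Q$ to an $(s+1)$-set $e$ whose sum modulo $m$ lies in $\{0,\ldots,s\}$. The multiset $Y$ of these sets has $\Delta(Y)=O(1)$. Let $H$ consist of the $(s+1)$-sets that are neither in $Y$ nor inside a given block. Apply Lemma~\ref{lem:DP} and take the blocks $Q\cup U_e$. All $(s+1)$-subsets of such a block meet $U_e$, so they belong to the family that the lemma assigns to $e$. Both assertions follow.
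\end{proof}

Next we describe the spheres used for balancing. Let $k\ge2$. For a path $P=a_0a_1\ldots a_\ell$ on indices, let $P(2)$ be the graph obtained by replacing each edge $ab$ with the four edges $a^\pm b^\pm$. If $\ell=1$, then $P(2)$ is a $4$-cycle. If $\ell\ge2$, then $P(2)$ is the union of the cycle
$$a_0^+a_1^+\ldots a_{\ell-1}^+a_\ell^+a_{\ell-1}^-\ldots a_1^-$$
and a second cycle formed by the remaining edges.

\begin{definition}[Strip]
Let $j$ be an index and $J$ a set of $k-2$ further indices, none of them on $P$. Let $x$ be a vertex outside all these pairs and those of $P$. The \emph{strip} with \emph{apex} $x$ given by this data consists of the spheres
$$\partial\{x,j^+,j^-\}*\Oct(J)*C,$$
where $C$ runs over the one or two cycles above. Each of these spheres contains a wedge $(J\cup\{j,a_1\};xa_0^\epsilon)$ for some sign $\epsilon$, and we mark it.

If $\ell=3$, then to \emph{cut} the strip is to replace it by the three strips given by the edges of $P$.
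\end{definition}

A strip with apex $\infty$ covers two orbits of level $k+1$ for each edge of $P$. A strip with any other apex covers, for each edge of $P$, one such orbit and half of a cube; the other half is a union of two wedges.

A cut turns two spheres into three with the same union. The $2k-1$ vertices of $\partial\{x,j^+,j^-\}*\Oct(J)$ then lie in one more sphere, and all other vertices lie in as many spheres as before. Hence
\begin{equation}\label{eq:cut}
\text{a cut leaves $t^*$ unchanged on these $2k-1$ vertices, and lowers it by $2$ on all others.}
\end{equation}

\subsection{The Construction}

\begin{proof}[Proof of Lemma~\ref{lem:starter}]
If $r=3$, take $\mathcal S=\emptyset$. There are no triples of level at most one. Twins have equal loads by Proposition~\ref{prop:parity}(3), and $W=\frac12\binom n3=\frac{n(n-1)}{12}(n-2)$. So this starter is balanced. From now on let $k\ge2$.

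\medskip\noindent{\bf Step 1: Cells of low level.}
For $s=1,\ldots,k$ in turn, list the $s$-sets $Q$ whose cells are nonempty and not yet covered. Extend them to blocks by Proposition~\ref{prop:blocks}, with $u$ a sufficiently large constant. Apply Lemma~\ref{lem:cell} to each $C(Q)$, taking the new pairs from its block, and mark a wedge in each sphere obtained.

By Lemma~\ref{lem:cell}(3), a cell of level $s$ that is not yet covered is untouched. By Lemma~\ref{lem:cell}(4), every other cell used for $Q$ has level greater than $s$, so its support lies in no other block chosen so far. Thus the spheres are facet-disjoint, and (S1)--(S3) hold. Each core lies in $O(1)$ blocks, and so each index lies in $O(m^{k-1})$ blocks.

\medskip\noindent{\bf Step 2: Balancing twins.}
By Proposition~\ref{prop:parity}(3), we have $t^*(l^+)-t^*(l^-)=b(l^+)-b(l^-)$, where
$$b(x):=\sum_{S\in\mathcal S:\ x\in V(S)}\left(2-2^{-k}\deg_S(x)\right).$$
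After Step 1 this difference is $O(m^{k-1})$, and it is even by Proposition~\ref{prop:parity}(1). A strip contributes equally to $b(l^+)$ and $b(l^-)$ unless one of these vertices is its apex.

Let $N$ be a sufficiently large constant. List each core $Q$ exactly $2kN$ times, and apply Proposition~\ref{prop:blocks} with $s=k$ and $u=k+3$. In each new block place a strip with $\ell=3$, taking $j$, $J$ and $P$ from the added indices. Choose the apexes so that each of the $2k$ vertices in the pairs of $Q$ is used $N$ times. Properties (S1)--(S3) still hold. The differences $t^*(l^+)-t^*(l^-)$ are unchanged, since every vertex other than $\infty$ is the apex of exactly $N\binom{m-1}{k-1}$ strips.

By~\eqref{eq:cut}, cutting a strip with apex $l^\pm$ changes the difference at $l$ by $\pm2$ and changes no other difference. We make cuts until all the differences are zero. As $N$ is large and $k\ge2$, each vertex other than $\infty$ is still the apex of at least $m$ uncut strips.

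\medskip\noindent{\bf Step 3: The unpaired vertex.}
This step is needed only if $n$ is odd. Put
$$\Phi:=W-\tfrac12(n-2k)\,t^*(\infty).$$
We add strips with apex $\infty$ so that (S4) holds and $0\le\Phi\le O(m)$. Such strips keep twins balanced.

Call $T\in\binom{[m]}{k+1}$ \emph{free} if it lies in no block. Let $K(T)$ consist of its $k-1$ smallest elements, and regard its two largest elements as an edge. Let $\sigma(T):=\lfloor\frac12\sum_{i\in T}i\rfloor$. For fixed $K(T)$ and $\sigma(T)$, the two ends of the edge have one of two consecutive sums. So the possible edges form a zigzag path $v_0v_1v_2\ldots$, with $|v_i-v_{i-1}|=i$ and $|v_{i+1}-v_{i-1}|=1$. Divide this path into consecutive subpaths of $\lceil\sqrt m\rceil$ edges, the last possibly shorter, and delete the edges whose sets $T$ are not free. Each remaining piece, in its inherited direction, defines a strip with apex $\infty$, $j=\min K(T)$ and $J=K(T)-j$. These strips are facet-disjoint from each other and from the earlier spheres.

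We check that they respect (S1). Each has $O(\sqrt m)$ vertices. Each index lies in $O(m^k)$ sets $T$ and hence in $O(m^k)$ strips. Now fix a marked core $K\cup\{a_1\}$, whose largest element is $a_1$. If a piece begins with $a_0a_1$, then either $|a_1-a_0|\equiv1\pmod{\lceil\sqrt m\rceil}$, or one of the sets $K\cup\{a_1\pm1,a_0\}$ lies in a block. This leaves $O(\sqrt m)$ choices for $a_0$, as required. The same bounds hold if we discard some pieces and shorten others from their far ends. Properties (S2) and (S3) are also preserved.

For $0\le p\le\lfloor m/2\rfloor$, let $\mathcal T_p$ be the family of free sets $T$ for which $\sigma(T)$ has residue less than $p$ modulo $\lfloor m/2\rfloor$. It corresponds to a union of pieces, and every core lies in $2p+O(1)$ of its members. Let
$$p_\pm:=\left\lfloor\left(\tfrac12-\tfrac1r\right)m\pm m^{0.6}\right\rfloor.$$
Begin with the strips for $\mathcal T_{p_+}$. Remove the members of $\mathcal T_{p_+}\setminus\mathcal T_{p_-}$ one at a time, always taking the last edge of a piece. At every stage, (S1)--(S4) hold.

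Let $z$ be the number of untouched orbits $\{\infty\}*\Oct(T)$ at a given stage. By (S1) we have $|\mathcal S|=O(m^{k+0.5})$. Hence
$$W=\frac{4m}{r}\binom m{k+1}+O(m^{k+1.5})\qquad\text{and}\qquad t^*(\infty)=2z+O(m^{k+0.5}),$$
and so
$$\Phi=2m\left(\frac2r\binom m{k+1}-z\right)+O(m^{k+1.5}).$$
For $\mathcal T_p$ we have $z=(1-2p/m)\binom m{k+1}+O(m^k)$. Thus $\Phi$ is positive at the first stage and negative at the last. A single removal changes $|G|$, $|\mathcal S|$ and $\sum_{S}|V(S)|$ by $O(1)$, so it changes $\Phi$ by $O(m)$. We stop at the last stage with $\Phi\ge0$.

\medskip\noindent{\bf Step 4: The total count.}
Since twins are balanced, $W=\sum_lt^*(l^+)+\frac12t^*(\infty)$. By Proposition~\ref{prop:parity}(1) and (2), both $\sum_lt^*(l^+)$ and $t^*(\infty)$ are even. So $W$ is even if $n$ is even, and $\Phi$ is even if $n$ is odd.

A \emph{double cut} consists of cutting one strip with apex $l^+$ and one with apex $l^-$. By~\eqref{eq:cut}, it keeps twins balanced, lowers $W$ by $2(n-2k)+2$, and lowers $t^*(\infty)$ by $4$. If $n$ is even, then fewer than $m$ double cuts make $W$ divisible by $n-2k$. If $n$ is odd, then each double cut lowers $\Phi$ by $2$, so $O(m)$ of them make $\Phi=0$. At least $m^2$ double cuts are available. In either case we obtain a balanced starter.
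\end{proof}

\section{Proof of the Completion Lemma}\label{s:completion}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Let $\mathcal S$ be a balanced starter with integer $B$. Let $G:=K_n^r\setminus\bigcup\mathcal S$ and $\rho:=1/\binom r2$.

\medskip\noindent{\bf Step 1: A random wedge partition.}
Independently for each $Q\in\binom{[m]}r$, choose a uniformly random ordered triple $(h,i,j)$ of distinct elements of $Q$, and call $C(Q)$ \emph{adjustable} with probability $m^{-0.8}$. We say that $C(Q)$ has \emph{type} $(Q-h,i,j)$. If this cube is untouched, partition it into the four wedges $(Q\setminus\{h,i\};h^\pm i^\pm)$. Partition each untouched orbit $\{\infty\}*\Oct(T)$ into the wedges $(T-l;\infty l^\pm)$ for a uniformly random $l\in T$. Partition the rest of $G$ into wedges as (S2) permits.

Apart from the vertex $\infty$ and $O(1)$ edges at each other vertex, $G_I$ is obtained from a binomial random graph of density $\rho$ by doubling every vertex. By (S4), the expected value of $d_I(\infty)$ is $\frac{2}{r-1}\cdot\frac{2m}r+O(m^{0.6})=\rho n+O(m^{0.6})$. For $x\neq\infty$, the load $t(x)$ is within $O(m^k)$ of twice a binomial variable with $\binom{m-1}{k+1}$ trials and success probability $2/r$. So by Chernoff bounds we may fix an outcome with all of the following properties.
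\begin{enumerate}
\item[(P1)] Every degree in every $G_I$ is $\rho n+O(m^{0.6})$.
\item[(P2)] In every $G_I$, we have $e(A,A')=\rho|A||A'|+o(n^2)$ for all vertex sets $A,A'$.
\item[(P3)] $t(x)-t(y)=O(m^{k+0.1})$ for all $x,y\ne\infty$.
\item[(P4)] Each $T\in\binom{[m]}{k+1}$ lies in the supports of $O(m^{0.2})$ adjustable cubes. For all distinct $i,j\in T$, there are $\Omega(m^{0.2})$ untouched adjustable cubes of type $(T,i,j)$.
\end{enumerate}

In the rest of the proof we alter only $o(n)$ edges at each vertex of each $G_I$. So (P2) will continue to hold, and with it the following consequence.
\begin{enumerate}
\item[($*$)] If $G_I[U]$ has minimum degree at least $\rho n/4$, then any two of its vertices are the ends of a Hamilton path of $G_I[U]$.
\end{enumerate}
Indeed, by (P2) the independence number of $G_I[U]$ is $o(n)$. After deleting at most $\rho n/8$ vertices, every component has at least $\rho n/8$ vertices, so by (P2) there is only one. Now ($*$) follows from Theorem~\ref{thm:CE}.

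\medskip\noindent{\bf Step 2: Even degrees.}
For each $T\in\binom{[m]}{k+1}$, Proposition~\ref{prop:parity}(1) allows us to pair up the indices $l\in T$ for which $d_{T-l}(l^\pm)$ is odd. For each such pair $i,j$, take an untouched adjustable cube $C(T\cup\{h\})$ of type $(T,i,j)$, and repartition it into the four wedges
$$(T-i;h^+i^\pm)\qquad\text{and}\qquad(T-j;h^-j^\pm).$$
This changes the parities of $d_{T-i}(i^\pm)$ and $d_{T-j}(j^\pm)$ and no others. By Proposition~\ref{prop:parity}(2), all degrees are now even. Each repartition changes only the loads of $i^\pm$ and $j^\pm$, so each load changes by $O(m^k)$ in total. Hence (P3) still holds, and (P1) still holds by (P4).

\medskip\noindent{\bf Step 3: Exact loads.}
Choose integers $c_I$, one for each core, that sum to $B$ and differ by at most one. Since $B(n-2k)=W=\sum_Ie(G_I)-O(n|\mathcal S|)$, properties (P1) and (S1) give $c_I=\rho n/2+O(m^{0.6})$. We will arrange that
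\begin{equation}\label{eq:load}
\tfrac12\,t^*(x)=\sum_{I\text{ avoiding }x}c_I\qquad\text{for every }x\in V.
\end{equation}
For $x=\infty$ this is part of being balanced. For $l\in[m]$, let $\gamma(l)$ be the left side minus the right side at $x=l^+$, or equivalently at $x=l^-$. Both sides sum over $l$ to $B(m-k)$, so $\gamma$ has sum zero. By (P3) and (S1), and since $\sum_{I\ni l}c_I=O(m^k)$, its values differ by $O(m^{k+0.1})$. Hence $|\gamma|=O(m^{k+0.1})$.

Apply Proposition~\ref{prop:flow} to the complete graph on $[m]$ to obtain $\phi$ with $|\phi|=O(m^{k-0.9})$. Whenever $\phi(i,j)>0$, take $\phi(i,j)$ untouched adjustable cubes, not used in Step 2, whose types have the form $(T,i,j)$. By (P4), there are $\Omega(m^{k-0.8})$ to choose from. In each of them, replace the wedges $(T-i;h^\pm i^\pm)$ by $(T-j;h^\pm j^\pm)$. This lowers $t(i^\pm)$ by $2$, raises $t(j^\pm)$ by $2$, and changes no other load. Now~\eqref{eq:load} holds, all degrees are even, and (P1) still holds by (P4).

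\medskip\noindent{\bf Step 4: Extending the starter.}
Take the spheres $S\in\mathcal S$ in turn, and let $(I;xy)$ be the marked wedge of $S$. By ($*$), there is a path $P$ in $G_I$ from $x$ to $y$ with interior $V\setminus V(S)$. Use Proposition~\ref{prop:spheres}(3) to turn $S$ into a Hamilton sphere. Then delete $P$ from $G_I$, and add the edge $xy$ for the wedge that has been released.

By (S1), each sphere has $O(\sqrt m)$ vertices and each $G_I$ is used $O(\sqrt m)$ times. So ($*$) applies throughout and (P1) persists. Each extension lowers the degrees in $G_I$ of the vertices outside $S$ by $2$ and changes no other degree. At the end, therefore, all degrees are even and the load of each vertex $x$ is the number $t^*(x)$ in~\eqref{eq:load}.

\medskip\noindent{\bf Step 5: Regular graphs.}
The Johnson graph joins two cores when they share $k-1$ indices. For any $x\in V$, its subgraph on the cores avoiding $x$ is again a Johnson graph, with Laplacian spectral gap $m-1$ or $m$. So in that subgraph at least $(m-1)|A|/2$ edges leave each set $A$ of at most half the cores.

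Form $R$ by keeping each edge of the Johnson graph independently with probability $m^{-0.9}$, and let $R_x$ be its subgraph on the cores avoiding $x$. For a set $A$ as above, the probability that fewer than $|A|$ edges of $R_x$ leave $A$ is $\exp(-\Omega(m^{0.1}|A|))$. There are at most $m^{ka}$ sets of $a$ cores. By a union bound, we may fix $R$ so that this happens for no $x$ and no nonempty $A$, and so that $R$ has maximum degree $O(m^{0.1})$.

For each $x$, the integers $\frac12d_I(x)-c_I$, for $I\in V(R_x)$, are $O(m^{0.6})$ by (P1) and sum to zero by~\eqref{eq:load}. Proposition~\ref{prop:flow} gives $\phi_x$ on $R_x$ with $|\phi_x|=O(m^{0.6})$ and
$$\sum_J\phi_x(I,J)=\tfrac12d_I(x)-c_I.$$

Let $q:=2\lceil m^{0.7}\rceil$. For each edge $IJ$ of $R$ and each $a\in[q]$, we partition the vertices avoided by both $I$ and $J$ into sets $U^a_{IJ}$ and $U^a_{JI}$. To do so, independently for each such vertex $x$, choose a uniformly random subset of $[q]$ of size $q/2+\phi_x(I,J)$. Put $x$ in $U^a_{IJ}$ if $a$ is in this subset, and in $U^a_{JI}$ otherwise. Each alternative has probability $\frac12+o(1)$. By Chernoff bounds, we may assume that every vertex of $G_I$ has at least $\rho n/3$ neighbors in every set $U^a_{IJ}$.

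Now take each ordered edge $(I,J)$ of $R$ and each $a\in[q]$ in turn, and write $J\setminus I=\{j\}$. Use ($*$) to find a path $P^a_{IJ}$ in $G_I$ from $j^+$ to $j^-$ with interior $U^a_{IJ}$, and delete it from $G_I$. Each $G_I$ loses only $O(m^{0.8})$ paths, so ($*$) applies throughout. By Proposition~\ref{prop:spheres}(2), the paths $P^a_{IJ}$ and $P^a_{JI}$ together give a Hamilton sphere.

Consider a vertex $x$ of $G_I$. If a neighbor $J$ of $I$ avoids $x$, then the paths $P^a_{IJ}$ remove $q+2\phi_x(I,J)$ edges at $x$. If $J$ does not avoid $x$, then $x$ is an end of each of these paths, and they remove $q$ edges at $x$. So the degree that remains is
$$d_I(x)-q\deg_R(I)-2\sum_J\phi_x(I,J)=2c_I-q\deg_R(I).$$
This number is even, equals $(\rho+o(1))n$, and does not depend on $x$.

\medskip\noindent{\bf Step 6: Hamilton cycles.}
Let $\tau$ be given by Theorem~\ref{thm:KO} for $\alpha=\rho/2$. Put $\nu:=\rho\tau/2$ and $N:=n-2k$. If $A\subseteq V(G_I)$ and $|A|\ge\tau N$, then by (P2) all but $o(n)$ vertices have at least $\nu N$ neighbors in $A$. As $\nu<\tau$, each remaining graph $G_I$ is a robust $(\nu,\tau)$-expander. By Theorem~\ref{thm:KO} it decomposes into Hamilton cycles, and by Proposition~\ref{prop:spheres}(1) each cycle gives a Hamilton sphere. Together with the spheres from Steps 4 and 5, these partition $K_n^r$.
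\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:conclusion}

The proof shows where dimension two differs from the others. A cut changes the number of spheres and their total number of vertices while keeping their union fixed. For $2$-spheres, Euler's formula ties these quantities together, and the resulting divisibility condition cannot be removed. For $r\ge4$ there is room for a triangle as a factor of the join, and only the parity condition survives.

Two extensions seem natural. The first is a minimum degree version, as proved for cliques in~\cite{K,GKLO,DP}. The second is to replace the sphere by an arbitrary closed piecewise linear manifold of dimension at least three. Our argument gives neither: it uses the symmetry of $K_n^r$ under exchanging twins, and its last step produces only spheres.

A deeper problem, which we have not been able to solve, asks for a single manifold containing a complete skeleton. Are there infinitely many triangulated closed $2d$-manifolds in which every $d+1$ vertices span a face? For $d=1$ these are the triangular embeddings of complete graphs in the Map Color Theorem. For $d\ge2$ only finitely many examples appear in the literature; see K\"uhnel~\cite{Ku} and Bagchi and Datta~\cite{BD}.

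\end{document}
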